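# Generative Adversarial Networks Are Universal Robust Estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which estimation problems a generative adversarial network (GAN) can solve when its training data contain outliers. Existing guarantees use discriminators designed for a particular model and loss. We show that one GAN, trained on the raw data, competes with every efficient robust estimator, in every model and under every metric loss.

Suppose some estimator of description length $V$ has error $r$ from $n$ samples in Huber's contamination model. Then the GAN has error $2r$ from $\tilde O(nV)$ samples, at the same contamination level, even if the outliers are chosen after seeing the data. It is not told the loss, the contamination level, or the competing estimator.

For models of Kullback–Leibler radius $\kappa$, no computational assumption is needed: every estimator robust to strong contamination can be replaced by a GAN using $O((n\kappa+1)/\epsilon^2)$ samples. This characterizes the sample complexity of robust estimation, up to factors depending on $\kappa$ and $\epsilon$. We complement both results with lower bounds. As an example, the universal GAN is minimax optimal up to logarithmic factors under all Besov integral probability metrics.

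## 1 Introduction

Generative models are trained on data sets too large to inspect, and part of such a data set may be corrupted. The standard description of this situation is Huber's model, in which observations come from $(1-\epsilon)P+\epsilon G$. Here $P$ is the distribution to be learned and $G$ is arbitrary.

A GAN fits $P$ by minimizing, over a class of generators, an integral probability metric (IPM)
$$d_{\mathcal G}(P,Q)=\sup_{g\in\mathcal G}|Pg-Qg|$$
to the data. It therefore sees the data only through averages of functions of one observation. A general estimator may do much more. It may compare observations with each other, filter them iteratively, or decide what to compute after looking at them.

Even so, GANs have been proved robust in a growing list of problems. These include Gaussian mean estimation (Gao et al., 2019), estimation under resilience conditions (Zhu, Jiao and Steinhardt, 2022), and Besov density estimation (Uppal, Singh and Póczos, 2020). Each proof relies on the structure of its model. The present paper asks whether such structure is needed: *if a problem can be solved robustly at all, can a GAN solve it?*

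We show that it can, under either of two assumptions.

1. **The competing estimator has a short description**, as it does when it is computed by a small circuit. One generic GAN then matches all such estimators at once (Theorem 1). The underlying guarantee has optimal sample size (Theorem 2).
2. **The model has finite Kullback–Leibler radius.** Any estimator robust to strong contamination can then be replaced by a GAN. At a fixed radius and contamination level, this costs only a constant factor in sample size (Theorem 3).

With neither assumption, there is a trivially solvable problem for which no discriminator class both generalizes and identifies the truth (Theorem 4).

The proofs build discriminators out of the competing estimator. Freezing all but one of its inputs gives a function of one observation. We show that the estimator's robustness forces suitable combinations of these functions to be strong discriminators.

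Our results are statistical. We assume that the GAN objective is optimized to a stated tolerance, and we make no claim about training time.

### 1.1 Paper Organization

Section 2 defines the problem, and Section 3 reviews earlier work. Section 4.1 treats competitors in Huber's model, Section 4.2 treats competitors robust to strong contamination, and Section 4.3 gives examples. The proofs are in the Appendix.

## 2 Formal Problem Statement

A *model* $\mathcal P$ is any set of distributions on a standard Borel space $\mathcal X$. It also serves as the generator class. A *loss* $\ell$ is any pseudo-metric on a set that contains $\mathcal P$ and the outputs of our estimators. For instance, $\ell$ may be an IPM, a distance between parameters, or the difference between two values of a functional.

We write $n$ for the sample size of the competitor and $m$ for that of the GAN. We consider two kinds of competitor.

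- A possibly randomized estimator $A$ is **Huber $(n,\epsilon,r)$-robust** if the following holds for all $P\in\mathcal P$ and all $G$. Given $n$ IID samples from $(1-\epsilon)P+\epsilon G$, it satisfies $\ell(A,P)\le r$ with probability at least $2/3$.
- A deterministic estimator $A$ is **strongly $(n,\epsilon,r)$-robust** if the following holds for all $P\in\mathcal P$. With probability at least $2/3$ over $x\sim P^n$, we have $\ell(A(y),P)\le r$ for every $y$ that differs from $x$ in at most $\epsilon n$ coordinates.

We assume that $\ell(A(\cdot),P)$ and $\ell(A(\cdot),A(\cdot))$ are Borel functions.

The GAN always faces an adversary who sees the clean sample.

- Under **$\eta$-replacement**, the adversary changes at most $\eta m$ of $m$ IID points from $P$.
- Under **$\epsilon$-addition**, a fixed number $m'\ge(1-\epsilon)m$ of points are IID from $P$, and the adversary supplies the rest.

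### 2.1 Set up and Notation

We write $Pf=\int f\,dP$, and $\mathrm{sd}_P(f)$ for the standard deviation of $f$ under $P$. The clean and contaminated empirical measures are $P_m$ and $\tilde P_m$. We set $\mathrm{clip}(t)=\min\{1,\max\{0,t\}\}$. For $y\in\mathcal X^n$, the vector $y^{i\to x}$ is $y$ with its $i$-th coordinate replaced by $x$.

A *test* is a measurable function $T:\mathcal X^n\to[0,1]$, read as an acceptance probability.

**Definition 1 (Robust separation).** A test $T$ *$\epsilon$-separates* $P$ from $Q$ if, for all distributions $G$ and $G'$,
$$\big((1-\epsilon)P+\epsilon G\big)^nT-\big((1-\epsilon)Q+\epsilon G'\big)^nT\ge 1/3 .$$

**Definition 2 (Dictionary and complexity).** A *dictionary* is a countable set $\mathcal S$ of measurable functions $s:\mathcal X\to[0,1]$, with code lengths $L(s)$ satisfying $\sum_se^{-L(s)}\le1$.

A *slice* of a test $T$ is a function
$$s(x)=\mathbb E_\xi\,T\big((y^{\xi})^{i\to x}\big),\qquad y^\xi=(y_1^{\xi_1},\dots,y_n^{\xi_n}),\tag{1}$$
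where $i\le n$ and $y^0,y^1\in\mathcal X^n$ are fixed and $\xi$ is uniform on $\{0,1\}^n$. The test has *complexity at most $V$* if all its slices lie in $\mathcal S$ and have code length at most $V$.

An estimator $A$ with error $r$ has complexity at most $V$ if the following holds for all $P,Q\in\mathcal P$ with $\ell(P,Q)>2r$. Some $[0,1]$-valued rule $\chi$, equal to $1$ on the $r$-ball around $P$ and to $0$ on the $r$-ball around $Q$, makes $x\mapsto\mathbb E\chi(A(x))$ a test of complexity at most $V$.

The main example is the **circuit dictionary**. Fix a binary encoding of the data. Let $\mathcal S$ consist of the acceptance probabilities of all randomized Boolean circuits, with a standard prefix code.

A test computed by a circuit with $W$ gates, inputs included, has complexity $O(W\log W)$. This is because every frozen input bit in (1) is one of $0$, $1$, $\xi_j$ or $1-\xi_j$. Finite-precision neural networks with noise inputs can be used in the same way.

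The rule $\chi$ is usually cheap. For a parametric loss, it compares two distances. For an IPM loss $d_{\mathcal F}$, it thresholds the estimated mean of one $f\in\mathcal F$ with $|Pf-Qf|>2r$.

## 3 Related Work

### 3.1 Robust Estimation with GANs and Minimum Distance Estimators

Yatracos (1985) and Donoho and Liu (1988) showed that minimum distance estimators are robust. Gao et al. (2019) connected these estimators to GANs. Zhu, Jiao and Tse (2020) and Zhu, Jiao and Steinhardt (2022) turned the connection into a method: weaken total variation to an IPM that generalizes but still controls the loss. The tests of Birgé (1983) and Chen, Gao and Ren (2016) handle general models under Hellinger or total variation loss.

All of these results give sufficient conditions for robust estimation. We prove a converse: the existence of a robust estimator implies that a suitable weakened distance exists.

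Uppal, Singh and Póczos (2020), the starting point of this paper, studied Besov densities under Besov IPM losses. Their GAN is fitted to a wavelet estimate of the density, and its guarantee requires $\sigma_d>D/p_d$. Their upper and lower bounds differ when $p_d'<p_g$ and $\sigma_d<D/p_d$. Our GAN uses the raw sample and attains their lower bound, up to logarithmic factors, in this regime too.

### 3.2 What Small Discriminators Can Learn

Arora et al. (2017) observed that a GAN can fool all small discriminators without learning the distribution. Bai, Ma and Risteski (2019) designed discriminators that avoid this for several generator classes, and asked for extensions to other classes. Chen, Li, Li and Meka (2022) used pseudorandom generators to show that such discriminators need not exist.

By Theorem 1, computational indistinguishability is the only obstruction. Our GAN confuses two distributions only when all small tests do.

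### 3.3 Adversaries and Indistinguishability

Blanc and Valiant (2025), following Blanc et al. (2022), showed that subsampling converts robustness to an oblivious adversary into robustness to the corresponding adaptive one. Their reduction uses $O(n^4\log^2|\mathcal X|)$ samples. It applies to all statistical tasks and preserves running time, but it does not produce a GAN.

Our proofs borrow several ideas.

- The hybrid argument is due to Goldwasser and Micali (1984).
- Our minimax step follows Nisan's proof of the hardcore lemma (Impagliazzo, 1995; see also Maurer and Tessaro, 2010).
- Marcussen, Putterman and Vadhan (2025) and Dwork and Tankala (2025) relate efficient multi-sample tests to single-sample ones, without contamination.
- The variance calculation in Lemma 2 is the standard bound on total noisy influence (O'Donnell, 2014).
- We also use Maurey's sampling argument, code-length penalties (Barron and Cover, 1991), and the PAC-Bayes inequality (McAllester, 1999).
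- The quantity $\mathcal I$ in Section 4.2 resembles the logarithm of Feldman's (2017) statistical dimension.

## 4 Universality of GANs

**Estimators:** Fix a dictionary and $\delta\in(0,1)$. A *discriminator* is a function
$$g=\mathrm{clip}\Big(b+\sum_{j=1}^ka_js_j\Big),\qquad 0\le k\le m,\quad s_j\in\mathcal S,\quad a_j,b\in\mathbb R .$$
We penalize its last layer, normalizing each feature under the generator $Q$:
$$\mathrm{pen}_Q(g)=\sum_j|a_j|\big(\lambda_{s_j}\mathrm{sd}_Q(s_j)+\lambda_{s_j}^2\big),\qquad \lambda_s=205\sqrt{\frac{L(s)+\log(2m/\delta)}{m}} .$$
The GAN objective and its relative version are
$$J(Q)=\sup_g\big\{\tilde P_mg-Qg-\mathrm{pen}_Q(g)\big\},\qquad J^+(Q)=\sup_{g:\,Qg>0}\frac{Qg-\tilde P_mg-\mathrm{pen}_Q(g)}{Qg}.$$
Let $\hat P$ and $\hat P^+$ be any elements of $\mathcal P$ that minimize $J$ and $J^+$, respectively, to within $1/m$. Neither objective depends on a loss or on a contamination level.

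### 4.1 Huber Contamination

Our main result says that no simple robust test can tell the output of the GAN from the truth. It is proved in Appendix B.1.

**Theorem 1 (Universality).** *There is an absolute constant $C$ with the following property. Fix any model, any dictionary and any $P\in\mathcal P$. Each of (a) and (b) holds with probability at least $1-\delta$, simultaneously for all $\epsilon\in[0,1/2]$ and all $n,V$ such that*
$$m\ge C\,n\,\big(V+\log(2m/\delta)\big).\tag{2}$$

*(a) Under $\frac{\epsilon}{2(1-\epsilon)}$-replacement, no $n$-sample test of complexity at most $V$ $\epsilon$-separates $P$ from $\hat P$.*

*(b) Under $\epsilon$-addition, no such test $\epsilon$-separates $P$ from $\hat P^+$.*

*Consequently, for every loss $\ell$ and every Huber $(n,\epsilon,r)$-robust estimator of complexity at most $V$, the GAN has error at most $2r$.*

The contamination levels cannot be increased. Two distributions at total variation distance $t>\epsilon/(1-\epsilon)$ can be $\epsilon$-separated for large $n$. As $m\to\infty$, however, an adversary can make them indistinguishable by replacing any fraction above $t/2$, or by adding any fraction above $t/(1+t)$.

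The sample size (2) is also optimal for conclusions (a) and (b), among all estimators.

**Theorem 2 (Optimality of $nV$).** *Let $n\ge9$ and $V\ge4\log n+20$. There are a finite model and a dictionary such that:*

- *any two distinct members of the model are $0$-separated by an $n$-sample test of complexity at most $V$;*
- *no estimator identifies every member with probability $2/3$ from $m\le nV/100$ clean samples.*

### 4.2 Strong Contamination

When the competitor is strongly robust, its description length can be replaced by a property of the model. We say that $\mathcal P$ has *radius at most $\kappa$* if some distribution $\mu$ satisfies $\mathrm{KL}(P\|\mu)\le\kappa$ for all $P\in\mathcal P$. For example, densities bounded by $M$ with respect to a probability measure have radius at most $\log M$.

Let $(\Theta,\pi)$ be a standard Borel probability space and let $\varphi:\Theta\times\mathcal X\to[0,1]$ be Borel. We call
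$$\mathcal G=\Big\{\int\varphi(\theta,\cdot)\,\rho(d\theta):\ \mathrm{KL}(\rho\|\pi)\le I\Big\}$$
a *class of information $I$*. Define $\mathcal I(r,\alpha)$ as the infimum of those $I$ for which some class of information $I$ satisfies
$$d_{\mathcal G}(P,Q)\ge\alpha\quad\text{for all }P,Q\in\mathcal P\text{ with }\ell(P,Q)>r .$$
Informally, $\mathcal I(r,\alpha)$ is the number of nats needed to name a discriminator with advantage $\alpha$.

**Theorem 3 (Linear overhead).** *Suppose $\mathcal P$ has radius at most $\kappa$ and admits a strongly $(n,\epsilon,r)$-robust estimator. Put $\epsilon_n=\max\{\epsilon/6,\ \epsilon-n^{-1/2}\}$. Then there is a class $\mathcal G$ of information $3n\kappa+2$ such that*
$$d_{\mathcal G}(P,Q)\ge2\epsilon_n\quad\text{for all }P,Q\in\mathcal P\text{ with }\ell(P,Q)>4r .$$
*Moreover, let $0<\zeta\le\epsilon_n$ and*
$$m\ge2\big(3n\kappa+2+\log(2/\delta)\big)/\zeta^2 .$$
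*Under $(\epsilon_n-\zeta)$-replacement, with probability at least $1-\delta$, every $Q\in\mathcal P$ satisfying $d_{\mathcal G}(\tilde P_m,Q)<\inf_{Q'\in\mathcal P}d_{\mathcal G}(\tilde P_m,Q')+\zeta$ has $\ell(Q,P)\le4r$.*

Let $n^*(r,\epsilon)$ be the least $n$ for which a strongly $(n,\epsilon,r)$-robust estimator exists.

**Corollary 1 (Sample complexity of robust estimation).** *For every model of radius at most $\kappa$, every loss and every $\epsilon>0$,*
$$\frac{\mathcal I(4r,\epsilon/3)-2}{3\kappa}\ \le\ n^*(r,\epsilon)\ \le\ \left\lceil\frac{8\,\big(\mathcal I(r,3\epsilon)+2\big)}{\epsilon^2}\right\rceil .$$

So $\mathcal I$ plays a role in robust estimation like that of the fat-shattering dimension in regression. No convexity or smoothness is assumed.

The usual analysis of a GAN requires its generalization error to be smaller than the separation between distinct hypotheses. The next theorem shows that, for guarantees of this form, the order $n\kappa/\epsilon^2$ is sharp and some assumption on the model is necessary.

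**Theorem 4 (Limits of a fixed discriminator class).** *There are absolute constants $c,\epsilon_0>0$ such that the following hold under total variation loss.*

*(a) Let $\kappa\ge8$, $0<\epsilon\le\epsilon_0$ and $n\ge\epsilon^{-2}$. There is a model of radius at most $\kappa$ with a strongly $(n,\epsilon,0)$-robust estimator such that, for every class $\mathcal G$ of bounded measurable functions and every $m\le cn\kappa/\epsilon^2$,*
$$\sup_{P\in\mathcal P}\mathbb E\,d_{\mathcal G}(P_m,P)\ \ge\ \inf_{P\ne Q\in\mathcal P}d_{\mathcal G}(P,Q).\tag{3}$$

*(b) There is a countable model with a strongly $(1024,1/32,0)$-robust estimator for which (3) holds for every such $\mathcal G$ and every $m$.*

The expectation in (3) is an outer expectation if necessary.

### 4.3 Examples

**Polynomial-time robust statistics.** Take any polynomial-time robust estimator whose loss can be evaluated in polynomial time. With the circuit dictionary, Theorem 1 transfers its guarantee to the GAN at polynomial sample size. The model may be implicit, with no tractable likelihood. The case $\epsilon=0$ gives the same conclusion for efficient learners that are not robust.

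**Finite sample spaces.** Let $A$ be any deterministic Huber $(n,\epsilon,r)$-robust estimator, efficient or not. The tests
$$T_w(x)=1\{\ell(A(x),A(w))\le2r\},\qquad w\in\mathcal X^n,$$
$\epsilon$-separate all pairs with $\ell(P,Q)>4r$: choose $w$ with $\ell(A(w),P)\le r$. Together they have at most $n|\mathcal X|^{3n}$ slices. With these slices as its dictionary, the GAN has error $4r$ from $O(n^2\log|\mathcal X|)$ adaptively contaminated samples, for constant $\delta$.

**Besov densities.** The overhead in (2) is a worst case. When good discriminators have short descriptions, the same GAN attains sharp nonparametric exponents.

Let $\mathcal P$ be the densities in a ball of $B^{\sigma_g}_{p_g,q_g}$ that are supported on a fixed cube in $\mathbb R^D$, with $\sigma_g>D/p_g$. Let $\mathcal F_d$ be a ball of $B^{\sigma_d}_{p_d,q_d}$ with $\sigma_d\ge0$. Both spaces are defined through a compactly supported regular wavelet basis. Writing $p_d'$ for the Hölder conjugate of $p_d$, put
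$$\beta=\sigma_g+\sigma_d+\frac D{p_d'}-\frac D{p_g},\qquad \Delta(m)=m^{-1/2}+m^{-\frac{\sigma_g+\sigma_d}{2\sigma_g+D}}+m^{-\frac{\beta}{2\sigma_g+D-2D/p_g}} .$$

**Corollary 2 (Besov IPMs).** *Suppose the dictionary contains the wavelets that meet the cube, rescaled to take values in $[0,1]$ as in Appendix B.3, with code length $O(j+1)$ at level $j$. Take $\delta=1/m$. Under $\eta$-replacement, with probability at least $1-1/m$, simultaneously for all $\eta\in[0,1]$ and all $\mathcal F_d$,*
$$d_{\mathcal F_d}(\hat P,P)\ \lesssim\ (\log m)^{O(1)}\Big(\Delta(m)+\eta+\eta^{\frac{\beta}{\sigma_g+D-D/p_g}}\Big).$$
*The implied constants do not depend on $m$, $\eta$ or $P$.*

A Huber sample is a replacement sample with $\eta m\sim\mathrm{Bin}(m,\epsilon)$. Uppal, Singh and Póczos (2020, Section 4.1) show that the expression in parentheses, with $\eta=\epsilon$, is a minimax lower bound in Huber's model for all $p_g$ and $p_d$. Their lower bound therefore has the correct exponents in every regime.

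## 5 Conclusion

We compared GANs with arbitrary robust estimators and reached three conclusions.

1. One GAN matches the error, up to a factor of 2, and the contamination level of every efficient Huber-robust estimator.
2. At a fixed radius and a fixed level of strong contamination, using only averages of functions of one observation costs a constant factor in samples and in error.
3. In that setting, the sample complexity of robust estimation is governed by the information needed to name a discriminator.

We have not determined the optimal overhead in Theorem 3 when the competitor is only Huber-robust. We also leave open when the GAN objective can be minimized efficiently.

## Broader Impact

This work is theoretical. Its guarantees concern well-optimized GANs whose generator class contains the truth. They do not certify that any deployed model resists data poisoning.

# Appendix

## A Set up

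We use the following standard facts (Boucheron, Lugosi and Massart, 2013; Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12). Let $R_kf=\frac1k\sum_{i\le k}e_if(X_i)$, where the $e_i$ are independent uniform signs.

**(F1) Bernstein's inequality.** Consider $k$ IID centered variables with variance at most $v$ and absolute value at most $b$. Their mean exceeds $t$ in absolute value with probability at most $2\exp\big(-\frac{kt^2}{2(v+bt/3)}\big)$.

**(F2) Symmetrization and contraction.** If $\psi$ is 1-Lipschitz and $\Phi$ is convex and increasing, then
$$\mathbb E\,\Phi\Big(\sup_f|(P_k-P)\psi(f)|\Big)\le\mathbb E\,\Phi\Big(4\sup_f|R_kf|\Big).$$

**(F3) Hoeffding decomposition.** Under a product measure, a bounded function is an orthogonal sum $T=\sum_{B\subseteq[n]}T_B$. Each $T_B$ depends only on the coordinates in $B$ and has mean zero in each of them.

**(F4) Bounded differences.** A function of $n$ independent variables that is 1-Lipschitz in Hamming distance has variance at most $n/4$.

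**(F5) Donsker–Varadhan inequality.** $\rho f\le\mathrm{KL}(\rho\|\pi)+\log\pi e^f$.

## B Upper Bounds

### B.1 Huber Contamination

We first show that the penalty covers the sampling error. We then extract weak discriminators of low variance from a test, and combine them into a robust discriminator.

**Lemma 1 (Generalization).** *Let $m'\ge m/2$. With probability at least $1-\delta$, every discriminator satisfies $|(P_{m'}-P)g|\le\mathrm{pen}_P(g)$.*

*Proof.* Put $\Lambda=\log(2m/\delta)$ and
$$s^\circ=\frac{s-Ps}{\lambda_s\mathrm{sd}_P(s)+\lambda_s^2}.$$
Then $P(s^\circ)^2\le\lambda_s^{-2}$ and $|s^\circ|\le\lambda_s^{-2}\le m$. For $t\ge1/32$, (F1) gives
$$\Pr(|R_{m'}s^\circ|>t)\le2e^{-m'\lambda_s^2t/65}\le2e^{-320(L(s)+\Lambda)t}.$$
Let $Y=\sup_s|R_{m'}s^\circ|$ and $\gamma=160\Lambda$. Since $\sum_se^{-L(s)}\le1$, we have $\Pr(Y>t)\le2e^{-2\gamma t}$ for $t\ge1/32$. Integrating the tail gives $\mathbb Ee^{\gamma Y}\le3e^{\gamma/32}$.

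Let $\mathcal H$ be the absolutely convex hull of the functions $s^\circ$, and set
$$Z_u=\sup_{f\in\mathcal H}|(P_{m'}-P)(f-u)_+|.$$
Since $\sup_{f\in\mathcal H}|R_{m'}f|=Y$, (F2) gives $\mathbb Ee^{\gamma Z_u/4}\le3e^{\gamma/32}$. By Markov's inequality,
$$\Pr(Z_u>1/4)\le3e^{-\gamma/32}=3(\delta/2m)^5.$$
Hence, with probability at least $1-\delta$, we have $Z_u\le1/4$ at all $8m+1$ multiples of $1/4$ in $[-m,m]$. The map $u\mapsto Z_u$ is 1-Lipschitz, and it is constant on each side of this interval. So $Z_u\le1/2$ for all $u$.

Finally, let $a=\mathrm{pen}_P(g)$. If $a=0$, then $g$ is constant. Otherwise $g=\mathrm{clip}(b'+af)$ for some $f\in\mathcal H$. Thus $g=a[(f-u)_+-(f-v)_+]$ for suitable $u$ and $v$, and $|(P_{m'}-P)g|\le a(Z_u+Z_v)\le a$. ∎

For the next two lemmas, suppose that $T$ $\epsilon$-separates $P$ from $Q$, that $T$ has complexity at most $V$, and that $\epsilon\le1/2$. Then $T$ has at most $e^V$ distinct slices. Put
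$$\nu=\frac{P+Q}2,\qquad\tau(s)=\frac1n+\frac{\mathrm{sd}_\nu(s)}{\sqrt n}.$$

**Lemma 2 (Weak discriminators of low variance).** *Let $P'=(1-\epsilon)P+\epsilon G$ and $Q'=(1-\epsilon)Q+\epsilon G'$, for any $G$ and $G'$. Some slice $s$ of $T$ satisfies $(P'-Q')s\ge\tau(s)/8$.*

*Proof.* Let $M_t=tP'+(1-t)Q'$. Draw $t$ uniformly from $[0,1]$, draw $i$ uniformly from $[n]$, and draw $y^0,y^1$ independently from $M_t^n$. Let $s$ be the resulting slice (1).

For each $\xi$, the vector $y^\xi$ has law $M_t^n$. The product rule therefore gives
$$\mathbb E\,(P'-Q')s=\frac1n\int_0^1\frac{d}{dt}M_t^nT\,dt\ge\frac1{3n}.\tag{4}$$

Now fix $t$ and $i$, and decompose $T$ under $M_t^n$ as in (F3). Then
$$s(x)-M_ts=\sum_{B\ni i}\mathbb E_\xi\,T_B\big((y^\xi)^{i\to x}\big).$$
Square this identity, using independent selectors $\xi$ and $\xi'$, and integrate over $x\sim M_t$ and $y^0,y^1$. The term indexed by $(B,\xi,B',\xi')$ vanishes unless $B=B'$ and the two selectors agree on $B\setminus\{i\}$. In every other case, some variable occurs in only one factor, and that factor has mean zero in it. Hence
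$$\mathbb E\big[\mathrm{sd}_{M_t}(s)^2\mid t,i\big]=\sum_{B\ni i}2^{1-|B|}\|T_B\|_2^2 .$$
Average over $i$, using $k2^{1-k}\le1$ for integers $k\ge1$ and $\mathrm{Var}(T)\le1/4$. This gives
$$\mathbb E\big[\mathrm{sd}_{M_t}(s)^2\mid t\big]\le\frac1{4n}.$$

Since $\epsilon\le1/2$, we have $M_t\ge\min\{t,1-t\}\,\nu$. Therefore $\mathrm{sd}_\nu(s)^2\le\mathrm{sd}_{M_t}(s)^2/\min\{t,1-t\}$, and
$$\mathbb E\,\mathrm{sd}_\nu(s)\le\frac1{2\sqrt n}\int_0^1\frac{dt}{\sqrt{\min\{t,1-t\}}}=\sqrt{\frac2n}.$$
So $\mathbb E\,\tau(s)\le(1+\sqrt2)/n\le8/(3n)$. Together with (4), this shows that $(P'-Q')s-\tau(s)/8$ has nonnegative expectation. ∎

This variance bound is the reason for using two frozen vectors in (1). With a single frozen vector, the slices can have variance of constant order.

**Lemma 3 (A robust discriminator).** *There is a function $g=\mathrm{clip}\big(b+\sum_{j\le1024n}a_js_j\big)$, with each $s_j$ a slice of $T$, such that $K=\sum_j|a_j|\tau(s_j)$ satisfies*
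$$K\ge\frac1n\qquad\text{and}\qquad(1-\epsilon)(P-Q)g\ge\epsilon+\frac K{16}.$$

*Proof.* For each slice, put $\tilde s=(s-\nu s)/\tau(s)$. Then $\|\tilde s\|_{L^2(\nu)}\le\sqrt n$, and $\tilde s$ has oscillation at most $n$.

As $G$ and $G'$ vary, the vectors $\big((P'-Q')\tilde s\big)_s$ form a convex set in a finite-dimensional space. By Lemma 2, this set is disjoint from $\{z:\max_sz_s<1/8\}$. A separating hyperplane gives a probability vector $(p_s)$ such that $f=\sum_sp_s\tilde s$ satisfies $(P'-Q')f\ge1/8$ for all $G$ and $G'$.

Let $u=\inf f$ and $v=\sup f$. Take $G$ and $G'$ to be point masses at which $f$ approaches $u$ and $v$, respectively. This yields
$$(1-\epsilon)(P-Q)f\ge\epsilon(v-u)+\tfrac18 .\tag{5}$$
In particular $f$ is not constant, so $0<v-u\le n$.

Draw $k=1024n$ slices independently from $(p_s)$, and let $\hat f=\frac1k\sum_j\tilde s_j$. Then $\mathbb E\|\hat f-f\|_{L^2(\nu)}^2\le n/k$, so some draw has $\|\hat f-f\|_{L^2(\nu)}\le1/32$. For this draw, put
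$$g=\mathrm{clip}\Big(\frac{\hat f-u}{v-u}\Big),\qquad g_0=\frac{f-u}{v-u}\in[0,1].$$
The coefficients of $g$ are $a_j=1/\big(k\,\tau(s_j)(v-u)\big)$, so $K=1/(v-u)\ge1/n$.

Clipping is 1-Lipschitz, so $|(P-Q)(g-g_0)|\le2\nu|g-g_0|\le K/16$. By (5), $(1-\epsilon)(P-Q)g_0\ge\epsilon+K/8$. The lemma follows. ∎

**Proof of Theorem 1.** Take $C=(100\cdot205)^2$. By (2), $\lambda_s\le1/(100\sqrt n)$ whenever $L(s)\le V$.

Both $\mathrm{sd}_P$ and $\mathrm{sd}_Q$ are at most $\sqrt2\,\mathrm{sd}_\nu$. So the function $g$ of Lemma 3 has $\mathrm{pen}_P(g)\le K/64$ and $\mathrm{pen}_Q(g)\le K/64$. It uses $1024n\le m$ features, and $K/32>1/m$. We conclude that, if a test of complexity at most $V$ $\epsilon$-separates $P$ from $Q$, then some discriminator satisfies
$$(1-\epsilon)(P-Q)g>\epsilon+\mathrm{pen}_P(g)+\mathrm{pen}_Q(g)+1/m .\tag{6}$$

Work on the event of Lemma 1, which depends only on the clean points.

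(a) Under $\eta$-replacement, $|(\tilde P_m-P)g|\le\eta+\mathrm{pen}_P(g)$ for all $g$. So $J(P)\le\eta$ and $J(\hat P)\le\eta+1/m$. Every discriminator therefore satisfies
$$(P-\hat P)g\le2\eta+\mathrm{pen}_P(g)+\mathrm{pen}_{\hat P}(g)+1/m .\tag{7}$$
When $2\eta(1-\epsilon)\le\epsilon$, this rules out (6) for $Q=\hat P$.

(b) Under $\epsilon$-addition, since $0\le g\le1$,
$$(1-\epsilon)Pg-\mathrm{pen}_P(g)\ \le\ \tilde P_mg\ \le\ (1-\epsilon)Pg+\epsilon+\mathrm{pen}_P(g).$$
The left inequality gives $J^+(P)\le\epsilon$, so $J^+(\hat P^+)\le\epsilon+1/m$. Combining this with the right inequality gives, for all $g$,
$$(1-\epsilon)(\hat P^+-P)g\le\epsilon+\mathrm{pen}_P(g)+\mathrm{pen}_{\hat P^+}(g)+1/m .$$
The function $1-g$ is a discriminator with the same penalties as $g$. So (6) is ruled out for $Q=\hat P^+$.

Finally, let $A$ be Huber $(n,\epsilon,r)$-robust with complexity at most $V$. If $\ell(P,Q)>2r$, the test $x\mapsto\mathbb E\chi(A(x))$ of Definition 2 $\epsilon$-separates $P$ from $Q$. Hence the GAN cannot output such a $Q$. ∎

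### B.2 Strong Contamination

**Lemma 4 (Generalization).** *For a class $\mathcal G$ of information $I$, with probability at least $1-\delta$,*
$$d_{\mathcal G}(P_m,P)\le\sqrt{\frac{I+\log(2/\delta)}{2m}}.$$

*Proof.* By Hoeffding's lemma, $\mathbb E\int e^{\pm t(P_m-P)\varphi(\theta,\cdot)}\pi(d\theta)\le e^{t^2/(8m)}$. Markov's inequality and (F5) then show that, with probability at least $1-\delta$,
$$d_{\mathcal G}(P_m,P)\le\frac{I+\log(2/\delta)}t+\frac t{8m}.$$
Choose $t=\sqrt{8m(I+\log(2/\delta))}$. ∎

Suppose $m\ge2(I+\log(2/\delta))/\zeta^2$ and the sample undergoes $\eta$-replacement. On the event of Lemma 4, $d_{\mathcal G}(\tilde P_m,P)\le\eta+\zeta/2$. By the triangle inequality, every $Q$ whose objective is less than the infimum plus $\zeta$ satisfies
$$d_{\mathcal G}(Q,P)<2\eta+2\zeta .\tag{8}$$

**Proof of Theorem 3.** By (8), it suffices to construct $\mathcal G$. Let $A$ be the estimator, let $k=\lfloor\epsilon n\rfloor$, and let $d_H$ denote Hamming distance.

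*The features.* For $w\in\mathcal X^n$, let $B_w=\{y:\ell(A(y),A(w))\le2r\}$. Define
$$F_w(x)=\begin{cases}\min\{d_H(x,B_w),\,k+1\},&x\notin B_w,\\ 1-\min\{d_H(x,B_w^c),\,k+1\},&x\in B_w.\end{cases}$$
This function takes values in $[-k,k+1]$. It is 1-Lipschitz, because neighbors on opposite sides of $B_w$ receive the values $1$ and $0$.

Let $\theta=(w,i,z)$ have law $\pi=\mu^n\otimes\mathrm{Unif}[n]\otimes\mu^n$, and put
$$\varphi_0(\theta,x)=F_w(z^{i\to x})-F_w(z).$$
As a function of $x$, this has oscillation at most 1.

The sets $\{(w,x):d_H(x,B_w)\le j\}$ and $\{(w,x):d_H(x,B_w^c)\le j\}$ are analytic, so $\varphi_0$ is universally measurable. Take a Borel version modulo $\pi\otimes\mu$, subtract its $\mu$-essential infimum in $x$, and clip. Call the result $\varphi$. For $\pi$-almost every $\theta$, it equals $\varphi_0(\theta,\cdot)$ plus a constant, $\mu$-almost everywhere. Every member of $\mathcal P$ is absolutely continuous with respect to $\mu$, so we may compute advantages with $\varphi_0$.

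*The gap in means.* Fix $P,Q$ with $\ell(P,Q)>4r$. Let $E=\{w:\ell(A(w),P)\le r\}$, so that $P^n(E)\ge2/3$, and fix $w\in E$.

With probability at least $2/3$ over $x\sim P^n$, the Hamming ball of radius $k$ around $x$ lies in $B_w$. In that case $F_w(x)=-k$. With probability at least $2/3$ over $x\sim Q^n$, the ball misses $B_w$. In that case $F_w(x)=k+1$.

Given the range of $F_w$, these facts imply $Q^nF_w-P^nF_w\ge(2k+1)/3$. They also show that $-k$ and $k+1$ are medians of $F_w$ under $P^n$ and $Q^n$. By (F4), each mean is within $\sqrt n/2$ of its median. Hence
$$\frac{Q^nF_w-P^nF_w}n\ \ge\ \max\Big\{\frac{2k+1}{3n},\ \frac{2k+1-\sqrt n}n\Big\}\ \ge\ 2\epsilon_n .\tag{9}$$

*The discriminator.* Define $\rho$ as follows. Draw $w\sim P^n(\cdot\mid E)$. Independently, draw $i$ uniformly and then $z\sim P^{i-1}\otimes\mu\otimes Q^{n-i}$. Let $g=\int\varphi(\theta,\cdot)\rho(d\theta)$. The sum over $i$ telescopes, so $(Q-P)g$ is the average over $w$ of the left side of (9). Thus $(Q-P)g\ge2\epsilon_n$.

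It remains to bound the information of $\rho$. Splitting the integral that defines $\mathrm{KL}(P^n\|\mu^n)$ over $E$ and $E^c$ gives
$$P^n(E)\,\mathrm{KL}\big(P^n(\cdot\mid E)\,\|\,\mu^n\big)\le n\kappa+\log2 .$$
Therefore $\mathrm{KL}(\rho\|\pi)\le\frac32(n\kappa+\log2)+(n-1)\kappa\le3n\kappa+2$. ∎

**Proof of Corollary 1.** The lower bound follows from Theorem 3, since $2\epsilon_n\ge\epsilon/3$.

For the upper bound, take a class of information at most $\mathcal I(r,3\epsilon)+2-\log6$ that separates all pairs with $\ell(P,Q)>r$ by $3\epsilon$. Apply (8) with $\eta=\epsilon$, $\zeta=\epsilon/2$ and $\delta=1/3$. To obtain a Borel estimator, output the first admissible $Q$ in a countable subset of $\mathcal P$ that is dense in total variation. Such a subset exists because $L^1(\mu)$ is separable. ∎

### B.3 Besov IPMs

**Proof of Corollary 2.** We may assume that $m$ is large. Write $\sigma=\sigma_g$, $p=p_g$ and $q=p_d'$, and put
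$$\lambda=\sqrt{\log m/m},\qquad\eta'=\min\{1,\eta+1/m\}.$$

Let $h_j=(h_{jk})_k$ be the $O(2^{jD})$ wavelet coefficients of $P-\hat P$ at level $j$, with the father wavelets included at level 0. Use the normalized norms $\|x\|_{[t]}=2^{jD(1/2-1/t)}\|x\|_{l^t}$. Hölder's inequality and the Besov constraint give
$$d_{\mathcal F_d}(\hat P,P)\lesssim\sum_j2^{-j\sigma_d}\|h_j\|_{[q]},\qquad\|h_j\|_{[p]}\lesssim2^{-j\sigma},\qquad\|h_j\|_{[\infty]}\lesssim2^{-j(\sigma-D/p)}.\tag{10}$$

The dictionary contains $s_{jk}=\frac12+c_12^{-jD/2}\psi_{jk}$, where the constant $c_1$ is chosen so that $\sum_k|s_{jk}-\frac12|\le\frac12$ everywhere. The densities in $\mathcal P$ are uniformly bounded, so $\mathrm{sd}_Q(s_{jk})\lesssim2^{-jD/2}$ for all $Q\in\mathcal P$.

Suppose $2^{jD}\le\lambda^{-2}$. For a set $N$ of indices, apply (7) to
$$g=\tfrac12+\sum_{k\in N}\mathrm{sign}(h_{jk})\big(s_{jk}-\tfrac12\big).$$
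For some constant $C_1$, this gives
$$\sum_{k\in N}|h_{jk}|\le C_1\big(\eta'2^{jD/2}+\lambda|N|\big).\tag{11}$$
At higher levels, (10) gives $|h_{jk}|\le C_1\lambda$, after enlarging $C_1$ if necessary.

Split $h_j=u_j+v_j$, where $v_j$ keeps the entries larger than $2C_1\lambda$ in absolute value. Then $v_j$ is nonzero at only $O(\log m)$ levels. Taking $N$ to be the support of $v_j$ in (11), we obtain
$$\|v_j\|_{[1]}\lesssim\eta',\qquad\|u_j\|_{[\infty]}\lesssim\lambda2^{jD/2}.$$
Both $u_j$ and $v_j$ also inherit the last two bounds in (10).

*Large entries.* Define $j_*$ by $2^{j_*(\sigma+D-D/p)}=1/\eta'$. Then
$$\|v_j\|_{[\infty]}\lesssim\min\big\{\eta'2^{jD},\,2^{-j(\sigma-D/p)}\big\}\le\eta'2^{D\min\{j,j_*\}}.$$
Interpolating between the norms $[1]$ and $[\infty]$ gives
$$2^{-j\sigma_d}\|v_j\|_{[q]}\lesssim\eta'2^{(D/p_d-\sigma_d)\min\{j,j_*\}}\le\eta'+(\eta')^{\beta/(\sigma+D-D/p)}.$$
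Since $\sigma>D/p$, the term $1/m$ in $\eta'$ contributes $O(\Delta(m))$.

*Small entries.* Let $\vartheta=1$ if $q\le p$, and $\vartheta=p/q$ otherwise. Interpolating between the norms $[p]$ and $[\infty]$ gives
$$2^{-j\sigma_d}\|u_j\|_{[q]}\lesssim2^{-j\sigma_d}\min\big\{\lambda2^{jD/2},2^{-j\sigma}\big\}^{\vartheta}\min\big\{\lambda2^{jD/2},2^{-j(\sigma-D/p)}\big\}^{1-\vartheta}.$$
The logarithm of the right side is piecewise linear in $j$. Its breakpoints $j_0\le j_1=O(\log m)$ satisfy
$$2^{j_0(\sigma+D/2)}=2^{j_1(\sigma+D/2-D/p)}=1/\lambda,$$
and its final slope is negative.

The right side equals $\lambda$ at $j=0$ and $2^{-j_0(\sigma+\sigma_d)}$ at $j_0$. If $q\le p$, it decreases after $j_0$. If $q>p$, it equals $2^{-j_1\beta}$ at $j_1$. Its sum over $j$ is therefore at most $(\log m)^{O(1)}\Delta(m)$.

Adding the two contributions in (10) completes the proof. ∎

## C Lower Bounds

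Throughout, $U$ is the uniform distribution on $\{-1,1\}^N$, with coordinates $y_1,\dots,y_N$.

### C.1 Huber Contamination

**Proof of Theorem 2.** Let $N=\lfloor e^{V/2}\rfloor$ and $a=3/\sqrt n$. The model consists of $Q_j=(1+ay_j)U$ for $j\le N$. Consider the tests
$$T_j(x)=1\Big\{\sum_{l\le n}y_j(x_l)\ge an/2\Big\}.$$
By Hoeffding's inequality, $T_j$ errs with probability at most $e^{-9/8}<1/3$, both under $Q_j$ and under any other member of the model.

A slice of $T_j$ is determined by the numbers of frozen pairs whose $j$-th coordinates are $(1,1)$ and $(-1,-1)$. So there are at most $Nn^2\le e^V$ slices in all, and we give each of them code length $V$.

On the other hand, $\mathrm{KL}(Q_j\|U)\le a^2=9/n$. By Fano's inequality, the average probability of identifying $j$ is at most $(9m/n+\log2)/\log N$. This is less than $2/3$ when $m\le nV/100$. ∎

### C.2 Strong Contamination

**Proof of Theorem 4.** Half of each sample will reveal an index $i$. The other half will carry a weak signal in coordinate $i$. An estimator can read the index first, whereas a fixed discriminator class must watch all coordinates.

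*The model for (a).* Take $\epsilon_0\le1/32$. Let $N=\lfloor e^{n\kappa/8}\rfloor$ and $a=16\epsilon$, and let $\mathcal X$ be the disjoint union of $\{0,1\}^N$ and $\{-1,1\}^N$.

On the first part, let $H$ have IID Bernoulli$(e^{-\kappa})$ coordinates, and let $H_i$ be $H$ conditioned on coordinate $i$ being 1. Define
$$P_{i,b}=\tfrac12H_i+\tfrac12(1+b\,a\,y_i)U,\qquad i\le N,\quad b\in\{0,1\}.$$
With $\mu=(H+U)/2$, the radius is at most $(\kappa+a^2)/2\le\kappa$.

*A robust estimator.* Let $C_j$ count the observations in the first part whose $j$-th coordinate is 1. In a clean sample from $P_{i,b}$,
$$\Pr(C_i<3n/8)\le e^{-n/32},\qquad\Pr\Big(\max_{j\ne i}C_j\ge n/4\Big)\le N2^ne^{-n\kappa/4}\le e^{-0.3n}.$$
Outside these two events, $i$ maximizes $C_j$ after any $\epsilon n$ replacements.

Extend $y_i$ by zero to the first part. Its mean is then $8\epsilon b$, and replacements move its empirical mean by at most $2\epsilon$. By Hoeffding's inequality, thresholding at $4\epsilon$ recovers $b$ except with probability $e^{-2n\epsilon^2}\le e^{-2}$. Since $n\ge1024$, the total failure probability is below $1/3$.

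*Failure of every class.* Draw $m$ points from $P=P_{1,0}$. Let $M$ be the number of points in the second part, and let $S_j=\sum_ly_j(X_l)$. Let $j^*$ maximize $|S_j|$, and let $\varsigma$ be the sign of $S_{j^*}$. Break all ties uniformly at random.

By symmetry, $(j^*,\varsigma)$ is uniform and is independent of $M$ and of the points in the first part. Given $(j^*,\varsigma)$, the law of the sample is unchanged if any one coordinate other than $j^*$ is flipped in all points of the second part. These symmetries determine the conditional mean of the empirical measure. With $t=\mathbb E\max_j|S_j|/m$,
$$\mathbb E[P_m\mid j^*,\varsigma]-P=\varsigma\,t\,y_{j^*}U=\varsigma\,\frac{2t}a\,\big(P_{j^*,1}-P_{j^*,0}\big).$$
By Jensen's inequality, every class $\mathcal G$ satisfies
$$\mathbb E\,d_{\mathcal G}(P_m,P)\ge\frac{2t}a\,\inf_jd_{\mathcal G}(P_{j,1},P_{j,0}).\tag{12}$$

It remains to bound $t$ from below. Condition on $M$, and suppose $M\ge m/2$, which has probability at least $1/2$. Split the $M$ points into $k=\min\{M,\lfloor(\log N)/3\rfloor\}$ blocks, each of size at least $M/(2k)$.

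By the Paley–Zygmund inequality, a sum of $l$ independent signs is at least $\sqrt l/2$ with probability at least $3/32$. So, independently for each $j$, we have $S_j\ge\sqrt{Mk/8}$ with probability at least $(3/32)^k\ge1/N$. It follows that
$$t\ge c_2\min\Big\{1,\sqrt{\frac{\log N}m}\Big\}$$
for an absolute constant $c_2>0$. For suitable $c$ and $\epsilon_0$, this gives $2t\ge a$ whenever $m\le cn\kappa/\epsilon^2$. Then (12) proves (a).

*Part (b).* Take $\mathcal X=\mathbb N\sqcup\{-1,1\}^{\mathbb N}$, $H_i=\delta_i$, $\epsilon=1/32$ and $a=1/2$. The estimator above, with $C_j$ now the number of occurrences of $j$, works with $n=1024$.

For each finite $N$, inequality (12) holds with the maximum in $t$ taken over the first $N$ coordinates. As $N\to\infty$ with $m$ fixed, $t\to\mathbb EM/m=1/2$. So $2t/a\to2$, and (3) holds for every $m$. ∎
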